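\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}

\title[The range of the random walk bridge]{A short proof of the law of
large numbers for the range of the random walk bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini, Izkovsky and Kesten found the first order behavior of the range
of a random walk bridge on a vertex transitive graph, under several sets of
hypotheses on the return probabilities. We derive all three of their
theorems from one short argument. A Doob transform leaves the bridge
unchanged and makes the cost of the conditioning subexponential, so the
number of loops of each fixed length concentrates by the binomial tail
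bound. A first moment bound disposes of the long loops. No variance
calculation, spectral measure or ratio limit theorem is needed. The upper
bound on the range is obtained with no hypothesis on the return
probabilities.
\end{abstract}

\maketitle

\section{{\bf Introduction.}}

Conditioning a random walk $\{S_k\}$ on the event $\cE_n=\{S_n=S_0\}$
produces its bridge of length $n$. This note is about the range
$R_n=|\{S_0,\dots,S_{n-1}\}|$ of such a bridge. Without the conditioning,
$R_n/n$ tends almost surely to $1-F$, where $F$ is the probability of ever
returning to $S_0$ (see \cite{DvE}, \cite{Sp} for $\mathbb Z^d$). Hamana
\cite{Ha} proved a law of large numbers for the range of the simple random
walk bridge on $\mathbb Z^d$, $d\ge2$. Benjamini, Izkovsky and Kesten
\cite{BIK} treated groups and vertex transitive graphs. They showed that the
limit for the bridge is again $1-F$ on many amenable groups, and that it is
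smaller on regular trees of degree at least 3. Recently Benjamini \cite{B}
studied the same question on finite Ramanujan graphs by computing moments.
Our purpose is to give a simpler proof of the theorems of \cite{BIK}.

We work in the setting of \cite{BIK}. Thus $\{S_k\}$ is either simple random
walk on an infinite, connected, locally finite, vertex transitive graph, or
a random walk on an infinite group whose step distribution is symmetric and
has a finite generating set as its support. The walk starts at a vertex $e$,
its law is $\PP$, and its transition matrix is $P$. Put
\[
u_n=\PP\{S_n=e\},\qquad
f_n=\PP\{S_n=e,\ S_k\ne e\text{ for }0<k<n\},
\]
\[
U(z)=\sum_{n\ge0}u_nz^n,\qquad F(z)=\sum_{n\ge1}f_nz^n,\qquad F=F(1).
\]
All we use about the walk is that $P$ is an infinite, symmetric, irreducible
stochastic matrix with finitely many nonzero entries in each row, and that
$u_n$ and $f_n$ do not depend on the choice of $e$.

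Since $u_2>0$, the period $p=\gcd\{n\ge1:u_n>0\}$ is 1 or 2. We write
$\PP_n=\PP\{\,\cdot\mid\cE_n\}$ for the law of the bridge and $\EE_n$ for
its expectation. {\it The length $n$ of a bridge is always a multiple of
$p$, large enough that $u_n>0$, and limits are taken along such $n$.} Let
$\rho$ be the radius of convergence of $U$. The standard facts
\begin{equation}\label{rho}
1\le\rho<\infty,\qquad \lim_{n\to\infty,\,p|n}u_n^{1/n}=\frac1\rho,\qquad
F(\rho)\le1,
\end{equation}
which form the first assertion of Theorem 3 in \cite{BIK}, are checked at
the start of Section 2.

Our theorems are numbered as in \cite{BIK}; all such numbers refer to the
arXiv version.

\begin{thm}
For every $\ep>0$ there is a $c>0$ such that, for all large $n$,
\[
\PP_n\Big\{\frac{R_n}n>1-F(\rho)+\ep\Big\}\le\exp(-cn).
\]
In particular $\PP_n\{R_n/n>1-F+\ep\}\to0$, and for a recurrent walk
$R_n/n\to0$ in $\PP_n$-probability.
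\end{thm}

Theorem 1 of \cite{BIK} is the last sentence, under the additional
assumption $\rho=1$.

\begin{thm}
Suppose that one of the following two conditions holds.

\smallskip\noindent
{\rm(A)} $\limsup_{m\to\infty}u_{2m}/u_{4m}<\infty$.

\smallskip\noindent
{\rm(B)} There are functions $g,h\ge0$ on $\mathbb Z_+$ such that
\[
\exp(-g(m))\le u_{2m}\le h(m)\quad\text{for all large }m,
\]
and, as $m\to\infty$,
\[
g(m)\uparrow\infty,\qquad \frac{g(m)}m\to0,\qquad
m\,h\Big(\Big\lfloor\frac{2m}{g(m)}\Big\rfloor\Big)\to0 .
\]
Then $\rho=1$, and for every $\ep>0$
\begin{equation}\label{lln1}
\PP_n\Big\{\Big|\frac{R_n}n-(1-F)\Big|>\ep\Big\}\to0 .
\end{equation}
\end{thm}

The last limit in (B) is the condition $nh(\lfloor n/g(n/2)\rfloor)\to0$ of
\cite{BIK}, written for $n=2m$.

\begin{thm}
Suppose that for every $0<\eta<1$
\begin{equation}\label{ratio}
\limsup_{n\to\infty,\,p|n}\ \sup_{1\le r<(1-\eta)n,\,p|r}\
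\frac{u_{n-r}}{\rho^ru_n}<\infty .
\end{equation}
Then for every $\ep>0$
\begin{equation}\label{lln}
\PP_n\Big\{\Big|\frac{R_n}n-\big(1-F(\rho)\big)\Big|>\ep\Big\}\to0 .
\end{equation}
\end{thm}

In \cite{BIK} it is also assumed that $u_{n-r}/(\rho^ru_n)\to1$ for each
fixed multiple $r$ of $p$. This can be obtained from Gerl's ratio limit
theorem (\cite{Ge}, \cite{W2}), but our proof has no use for it.

\medskip\noindent
{\bf Examples} (see \cite{BIK} for details). On a group of polynomial growth
of order $D$ one has $u_{2m}\asymp m^{-D/2}$, so (A) holds. Condition (B)
holds when $u_{2m}$ lies between two stretched exponentials, as it does on
the lamplighter group $\mathbb Z_2\wr\mathbb Z$. Condition \eqref{ratio}
holds when $u_n\asymp n^{-a}\rho^{-n}$ along the multiples of $p$. This
covers the tree of degree $b+1\ge3$, where $1-F(\rho)=(b-1)/(2b)$ and
$1-F=(b-1)/b$.

\medskip
Here is the idea of the proof. In \cite{BIK} the upper bound comes from
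large deviations, which can be used only when $\PP\{\cE_n\}$ is not
exponentially small. Theorem 2 is then proved by means of the spectral
measure of $P$, estimates for $u_{2n+2r}/u_{2n}$ and a ratio limit theorem,
and Theorem 3 by a separate calculation of a mean and a variance. We observe
that the large deviation argument is {\it always} available, provided that
it is applied to a Doob transform of the walk. The transformed chain need
not be invariant under any symmetry of the graph. Nevertheless its first
return probabilities equal $f_r\rho^r$ at every vertex, and this is all the
argument requires. It gives both the value of the limit and the
concentration (Lemma 1). The hypotheses of Theorems 2 and 3 serve only to
bound the expected number of long loops.

We keep several ingredients of \cite{BIK}: the last exit decomposition
\eqref{last}, the splitting of time into residue classes, the identity
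\eqref{delete} with its use for long loops, and, in case (B), the cutoff $t$
and the comparison of $u_ru_{n-r}$ with $u_tu_{n-t}$. The eigenfunction in
Lemma 1 is classical \cite{Pr}, as is the use of the Cauchy--Schwarz
inequality in Lemma 3 (see the proof of Lemma 10.1 in \cite{W1}). A Doob
transform followed by a binomial tail bound already appears in Gerl's proof
of his ratio limit theorem; see the account in \cite{W2}. Dougall and Sharp
\cite{DS} combine an exponential tilt with large deviations to study the
increments of bridges on amenable groups, and Tang \cite{T} uses an
invariant Doob transform to bound $u_n\rho^n$ on certain nonunimodular
graphs. We have not seen the transform applied to the range of a bridge.

\medskip
We close the introduction with remarks on the open problems of \cite{BIK}.
They play no role in the proofs of the theorems.

\smallskip\noindent
{\bf Remark 1.} Open problem 3 of \cite{BIK} asks whether a limit in
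probability of $R_n/n$ for the bridge must be at most $1-F$. By Theorem 1 it
must. Open problem 1 suggests that, for groups, \eqref{lln1} may be
equivalent to amenability. Theorem 1 gives one direction: on a nonamenable
group $\rho>1$ by Kesten's theorem \cite{K}, so $F(\rho)>F$ and \eqref{lln1}
fails. We do not know whether the converse holds or, more generally, whether
\eqref{lln} holds for every walk.

\smallskip\noindent
{\bf Remark 2.} Lemma 4 at the end of the note shows that \eqref{lln} always
holds along a subsequence, so $1-F(\rho)$ is the only possible limit. For a
transient walk in our setting it is known that $U(\rho)<\infty$, that is,
$F(\rho)<1$ (see \cite{W1}, Theorem 7.8). For such a walk $R_n/n$ therefore
cannot tend to 0 in $\PP_n$-probability. This answers Open problem 2 of
\cite{BIK} in the negative.

\section{{\bf Proofs.}}

We first check \eqref{rho}. We have $u_{m+n}\ge u_mu_n$, $u_2>0$ and
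$u_n\le1$. By Fekete's lemma, $u_n^{1/n}$ converges along the multiples of
$p$ to a number in $(0,1]$, which must be $1/\rho$. For $0\le z<\rho$ the
renewal equation $U(z)=1+F(z)U(z)$ gives $F(z)<1$, and so $F(\rho)\le1$ by
monotone convergence.

Let $A_{k,r}$ be the event that the first return to $S_k$ after time $k$
takes place at time $k+r$. Let $N_r=N_r(n)$ be the number of $k$ with
$0\le k\le n-1-r$ for which $A_{k,r}$ occurs. A time $k<n$ either is the
last visit to $S_k$ before time $n$, or is counted in exactly one $N_r$.
Hence $R_n=n-\sum_{r\ge1}N_r$, or equivalently
\begin{equation}\label{last}
\frac{R_n}n-\big(1-F(\rho)\big)
=\sum_{r\ge1}\Big(f_r\rho^r-\frac{N_r}n\Big).
\end{equation}
The main step is to show that each term on the right tends to 0.

\begin{lm}
For fixed $r\ge1$ and $\ep>0$, the probability
$\PP_n\{|N_r/n-f_r\rho^r|>\ep\}$ tends to $0$ exponentially fast in $n$.
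\end{lm}

\noindent{\it Proof.}
There is a function $\phi>0$ on the vertices with $\rho P\phi=\phi$. We
recall its construction. For $0<z<\rho$ the sum
$G_z(x,y)=\sum_{m\ge0}P^m(x,y)z^m$ is positive and finite, by
irreducibility. Take positive $z_j\uparrow\rho$ and distinct vertices $y_j$,
and put $\phi_j(x)=G_{z_j}(x,y_j)/G_{z_j}(e,y_j)$. Then
$z_jP\phi_j\le\phi_j$, with equality except at $y_j$. Iteration gives
$z_j^\ell P^\ell(e,x)\phi_j(x)\le\phi_j(e)=1$ for all $\ell$, so a
subsequence of the $\phi_j$ converges pointwise to a finite limit $\phi$.
The rows of $P$ have finite support, so $\rho P\phi=\phi$. Finally,
$\phi(x)\ge\rho^\ell P^\ell(x,e)>0$ for a suitable $\ell$.

Let $\QQ$ be the law of the Markov chain which starts at $e$ and has
transition probabilities
\[
Q(x,y)=\rho P(x,y)\frac{\phi(y)}{\phi(x)} .
\]
Along a closed path the factors $\phi$ cancel. Thus a closed path of length
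$m$, based at any vertex, has $Q$-weight equal to $\rho^m$ times its
$P$-weight. This has three consequences.
\begin{enumerate}
\item[(i)] $(S_0,\dots,S_n)$ has the same law under
$\QQ\{\,\cdot\mid\cE_n\}$ as under $\PP_n$.
\item[(ii)] $\QQ\{\cE_n\}=u_n\rho^n=\exp(o(n))$, by \eqref{rho}.
\item[(iii)] $\QQ\{A_{k,r}\mid S_0,\dots,S_k\}=f_r\rho^r$ for every $k$.
\end{enumerate}
The event $A_{k,r}$ is determined by $S_0,\dots,S_{k+r}$. So by (iii) the
events $A_{k,r}$, with $k$ in one residue class modulo $r$, are independent
under $\QQ$. Thus under $\QQ$ the variable $N_r$ has mean $(n-r)f_r\rho^r$
and is a sum of $r$ binomial variables, each with at most $n$ trials. Such a
binomial variable differs from its mean by more than $a$ with probability at
most $2\exp(-2a^2/n)$ (Hoeffding's inequality \cite{Ho}). Taking
$a=\ep n/(2r)$ we get, for $n\ge2r/\ep$,
\[
\QQ\big\{|N_r/n-f_r\rho^r|>\ep\big\}\le2r\exp\big(-\ep^2n/(2r^2)\big).
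\]
Divide by $\QQ\{\cE_n\}$ and use (i) and (ii). \qed

\bigskip\noindent
{\it Proof of Theorem 1.}
Choose $M\ge1$ with $\sum_{r>M}f_r\rho^r\le\ep/2$. If the sum in
\eqref{last} exceeds $\ep$, then one of its first $M$ terms exceeds
$\ep/(2M)$. By Lemma 1 this has exponentially small probability. The last
sentence of the theorem follows because $F(\rho)\ge F$, and $F=1$ for a
recurrent walk. \qed

\bigskip
Theorems 2 and 3 both come from the next lemma, which is a dominated
convergence argument for the sum in \eqref{last}.

\begin{lm}
Suppose that for every $0<\eta<1$ there are a constant $C$ and nonnegative
numbers $\delta_n\to0$ such that, for all large $n$,
\begin{equation}\label{dom}
\frac{f_ru_{n-r}}{u_n}\le Cf_r\rho^r+\frac{\delta_n}n,
\qquad 1\le r<(1-\eta)n .
\end{equation}
Then \eqref{lln} holds.
\end{lm}

\noindent{\it Proof.}
For $k+r\le n$ the Markov property gives
\begin{equation}\label{delete}
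\PP\{A_{k,r}\cap\cE_n\}=\sum_xP^k(e,x)\,f_r\,P^{n-k-r}(x,e)=f_ru_{n-r}.
\end{equation}
So $\EE_nN_r/n$ is at most the left side of \eqref{dom}. Moreover
$\sum_{r\ge(1-\eta)n}N_r\le\eta n$, since this sum counts only times
$0\le k\le\eta n-1$, each at most once. By \eqref{last}, for every $M$,
\[
\begin{split}
\EE_n\Big|\frac{R_n}n-\big(1-F(\rho)\big)\Big|
\le{}&\sum_{r\le M}\EE_n\Big|\frac{N_r}n-f_r\rho^r\Big|\\
&+(C+1)\sum_{r>M}f_r\rho^r+\delta_n+\eta .
\end{split}
\]
The first sum on the right tends to 0 by Lemma 1, because $0\le N_r/n\le1$.
Let $n\to\infty$, then $M\to\infty$, and then $\eta\to0$. \qed

\bigskip
To verify \eqref{dom} under (A) or (B) we use convexity. Define
$\psi:[0,\infty)\to[0,\infty)$ by $\psi(2m)=-\log u_{2m}$, $m\ge0$, and
linear interpolation between the even integers. Note that $\psi(0)=0$ and,
by \eqref{rho}, $\psi(2m)/(2m)\to\log\rho$.

\begin{lm}
The function $\psi$ is concave and nondecreasing, and
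$u_r\le\exp(-\psi(r))$ for all $r\ge0$. There is a constant $C_0$ such that,
for all large multiples $n$ of $p$,
\begin{equation}\label{psi}
\frac{u_{n-r}}{u_n}\le C_0\exp\big(\psi(n)-\psi(n-r)\big),
\qquad 0\le r\le n .
\end{equation}
\end{lm}

\noindent{\it Proof.}
By the symmetry of $P$ and the Cauchy--Schwarz inequality,
\[
u_{i+j}=\sum_xP^i(e,x)P^j(e,x)\le\sqrt{u_{2i}u_{2j}} .
\]
The case $j=i+2$ says that $\psi$ is concave. Being also nonnegative on
$[0,\infty)$, it is nondecreasing. The case $j=i+1$ says that
$u_r\le\exp(-\psi(r))$ for odd $r$, and for even $r$ there is equality. This
gives \eqref{psi} for even $n$. Odd $n$ occur only if $p=1$. In that case
fix an odd $L$ with $u_L>0$ and use
$u_n\ge u_Lu_{n-L}\ge u_L\exp(-\psi(n))$. \qed

\bigskip\noindent
{\it Proof of Theorem 2.}
By Lemma 2 it is enough to show that $\rho=1$ and that \eqref{dom} holds.

Assume (A). Then $\psi$ increases by at most a constant $K$ over each
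interval $[2^j,2^{j+1}]$, $j\ge1$. Hence $\psi(n)=O(\log n)$, so $\rho=1$.
Also $\psi(n)-\psi(\eta n)\le K(2+\log_2(1/\eta))$ as soon as $\eta n\ge2$.
Now \eqref{psi} gives \eqref{dom} with $\delta_n=0$.

Assume (B). For large $m$ we have $\psi(2m)\le g(m)=o(m)$, so again
$\rho=1$. Put $m=\lfloor n/2\rfloor$ and $t=2\lfloor2m/g(m)\rfloor$. By (B)
we have $t\to\infty$, $t=o(n)$ and $nu_t\le nh(t/2)\to0$. Concavity makes
$\psi(s)/s$ nonincreasing, and therefore
\[
\psi(n)-\psi(n-t)\le t\,\frac{\psi(n)}n\le t\,\frac{g(m)}{2m}\le2 .
\]
For $r\le t$ it follows from \eqref{psi} that
$f_ru_{n-r}/u_n\le C_1f_r$, where $C_1=C_0\exp(2)$. For $t\le r\le n-t$,
concavity gives $\psi(r)+\psi(n-r)\ge\psi(t)+\psi(n-t)$. Since
$f_r\le u_r\le\exp(-\psi(r))$ and $t$ is even, we get for these $r$
\[
\frac{f_ru_{n-r}}{u_n}
\le C_0\exp\big(\psi(n)-\psi(n-t)-\psi(t)\big)\le C_1u_t .
\]
As $n-t\ge(1-\eta)n$ for large $n$, this proves \eqref{dom} with $C=C_1$ and
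$\delta_n=C_1nu_t$. \qed

\bigskip\noindent
{\it Proof of Theorem 3.}
We have $f_r=0$ unless $p$ divides $r$. So \eqref{ratio} gives \eqref{dom}
with $\delta_n=0$, and Lemma 2 applies. \qed

\bigskip
The three theorems are now proved. It remains to justify Remark 2. The
weights used below are adapted from work on lower limits of convolution
tails (\cite{FK}, \cite{DFK}).

\begin{lm}
For every walk in our setting there is a sequence of lengths $n\to\infty$
along which \eqref{lln} holds for all $\ep>0$.
\end{lm}

\noindent{\it Proof.}
By Theorem 1 we may assume that $F(\rho)<1$, so that
$U(\rho)=1/(1-F(\rho))<\infty$. Put $a_n=\EE_nR_n/n$ if $u_n>0$, and $a_n=0$
otherwise. Let $X_n$ be the left side of \eqref{last}. Then
$\EE_n|X_n|=2\EE_nX_n^+-\EE_nX_n$, and $\EE_nX_n^+\to0$ by Theorem 1. So it
suffices to prove $\limsup a_n\ge1/U(\rho)$.

From \eqref{delete} and $u_n=\sum_{r=1}^nf_ru_{n-r}$ we get
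\[
na_nu_n=nu_n-\sum_{r=1}^n(n-r)f_ru_{n-r}=\sum_{r=1}^nrf_ru_{n-r}.
\]
The right side is the coefficient of $z^n$ in $zF'(z)U(z)=zU'(z)/U(z)$.
Hence $U(z)=\exp(\sum_{n\ge1}a_nu_nz^n)$ for $0\le z\le\rho$. For
$\theta>0$ and $s\ge0$ let $w_n=\exp(\min\{\theta n,s\})$. Since
$w_{m+n}\le w_mw_n$, expansion of the exponential gives
\begin{equation}\label{weights}
\sum_{n\ge0}u_n\rho^nw_n\le\exp\Big(\sum_{n\ge1}a_nu_n\rho^nw_n\Big).
\end{equation}
Put $b_n=u_n\rho^n(w_n-1)$. The sum $\sum b_n$ is continuous in $s$ and
vanishes at $s=0$. It tends to $\infty$ with $s$, because $U$ diverges at
$\rho\exp(\theta)$. Given $\delta>0$ we can therefore choose $s$ so that
$\sum b_n=\delta$. Dividing \eqref{weights} by $U(\rho)$ we find
$\sum a_nb_n\ge\log(1+\delta/U(\rho))$. Now let $\theta\to0$ with $\delta$
fixed. Each $b_n$ tends to 0, so
$\delta\limsup a_n\ge\log(1+\delta/U(\rho))$. Divide by $\delta$ and let
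$\delta\to0$. \qed

\end{document}
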